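\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbc{\mathbb{C}}
\def\bbf{\mathbb{F}}
\def\bbe{\mathbb{E}}
\def\bbg{\mathbb{G}}
\def\bbh{\mathbb{H}}
\def\bbl{\mathbb{L}}
\def\bbu{\mathbb{U}}
\def\hfr{\mathfrak{h}}
\def\ccal{\mathcal{C}}
\def\vare{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Super-approximation via abelian extensions]{Super-approximation via abelian extensions:\\ a short proof for prime powers and bounded powers of square-free integers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
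\subjclass{22E40}

\begin{abstract}
Salehi Golsefidy proved that the congruence quotients of a finitely generated subgroup of $\GL_n(\bbz[1/q_0])$ are expanders, modulo prime powers or modulo bounded powers of square-free integers, exactly when the identity component of its Zariski closure is perfect. We give a short proof. Like the original, it starts from the earlier expansion theorems for square-free moduli and for semisimple $p$-adic groups. The rest is a single inequality for abelian extensions, proved by Fourier analysis. The inequality holds for every modulus, so it also reduces super-approximation for arbitrary moduli to the semisimple case.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the main results.}
Throughout, $\Omega$ is a finite symmetric subset of $\GL_n(\bbz[1/q_0])$ and $\Gamma:=\langle\Omega\rangle$. We write $\bbg$ for the Zariski closure of $\Gamma$, $\bbg^\circ$ for its identity component, and $\pi_m$ for reduction modulo $m\bbz[1/q_0]$. Since $\pi_m$ ignores the primes dividing $q_0$, {\em all moduli are taken coprime to $q_0$}. Strong approximation describes the finite groups $\pi_m(\Gamma)$. Super-approximation asserts that their Cayley graphs are {\em expanders}: for some $h>0$ independent of $m$, at least $h|X|$ edges leave any set $X$ containing at most half of the vertices.

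The purpose of this article is to give a short proof of the main theorem of \cite{SG2}.

\begin{thm}\label{t:main}
Suppose $\Gamma$ is infinite, and fix a positive integer $M_0$. Let $\ccal$ be either the set of prime powers, or the set of positive integers in which every prime has exponent at most $M_0$. Then $\{\Cay(\pi_m(\Gamma),\pi_m(\Omega))\}_{m\in\ccal}$ is a family of expanders if and only if $\bbg^\circ$ is perfect.
\end{thm}

The proof in \cite{SG2} builds on the main theorems of two earlier papers, \cite{SGV} and \cite{SG1}. Ours does too, and we do not reprove them. We need only the following semisimple cases, and we use no result of \cite{SG2}.

\begin{thm}[{\cite[Theorem 1]{SGV}, \cite[Theorem 2 and \S2.3]{SG1}}]\label{t:input}
If $\bbg^\circ$ is semisimple, then the graphs $\Cay(\pi_m(\Gamma),\pi_m(\Omega))$ form a family of expanders as $m$ ranges over {\rm(a)} the square-free integers, or {\rm(b)} the prime powers.
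\end{thm}

Two things separate Theorem~\ref{t:main} from Theorem~\ref{t:input}: the unipotent radical, and the passage from a square-free integer to its powers. We treat them together. Let $G$ be a finite quotient of $\Gamma$. For $f:G\to\bbc$ put
\[
\|f\|^2:=\bbe_{x\in G}|f(x)|^2,\qquad D(f)^2:=\bbe_{s\in\Omega}\,\bbe_{x\in G}|f(sx)-f(x)|^2,
\]
where $\bbe$ denotes the average. Let $\kappa(G)$ be the largest number in $(0,1]$ such that
\begin{equation}\label{e:Poincare}
\kappa(G)\,\|f-\bbe f\|\le D(f)\qquad\text{for all } f.
\end{equation}
By the discrete Cheeger inequalities \cite[Chapter 4]{Lub}, a family of finite quotients of $\Gamma$ gives expanders if and only if $\kappa$ is bounded away from zero on it.

Intersect a composition series of the $\Gamma$-module $\bbq^n$ with $\bbz[1/q_0]^n$, and choose a basis adapted to the resulting flag. This change of basis does not affect the Cayley graphs. So we assume that $\Gamma$ is block upper triangular, with diagonal blocks that are irreducible over $\bbq$. Let $\rho(x)$ be the block diagonal part of a matrix $x$ of this shape.

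\begin{thm}\label{t:transfer}
Suppose $\bbg^\circ$ is perfect. There is $c=c(\Omega)\in(0,1]$ such that, for all positive integers $r,m,M$ with $r\mid m\mid r^M$,
\[
\kappa(\pi_m(\Gamma))\ge\bigl(c\,\kappa(\pi_r(\rho(\Gamma)))\bigr)^{2(n+M)}.
\]
\end{thm}

\subsection{Comparison with earlier results.}
In \cite{SG2} the Bourgain--Gamburd machine turns Theorem~\ref{t:main} into a bounded generation statement, which is then proved separately for the two families of moduli. Bounded powers are handled by a statistical non-splitting argument modelled on \cite{BV}. Prime powers require escape from subgroups, an effective Nullstellensatz, and a quantitative open image theorem for $p$-adic analytic maps. None of these steps appears below. Apart from strong approximation and standard facts on algebraic groups, the proof of Theorem~\ref{t:transfer} is elementary.

The idea of lifting a spectral gap through an abelian extension is due to Lindenstrauss and Varj\'u \cite{LV}, who treated $\SL_a(\bbf_p)\ltimes\bbf_p^a$. The closest results to ours are those of Golsefidy and Srinivas \cite[Theorem B]{GS} and Sabatini \cite{Sab}. They concern groups $G$ whose non-trivial irreducible representations all have degree at least $|G|^{\vare}$. The groups in Theorem~\ref{t:main} do not have this property for any fixed $\vare$; for instance, $\pi_{p^a}(\Gamma)$ has the quotient $\pi_p(\Gamma)$ for every $a$. Bounded sums of conjugates play a role in \cite{SGV,SG2,GS}. Here they are formed in the {\em dual} of the abelian subgroup, where they are controlled by multiplying functions.

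Three devices in Section~\ref{s:phases} are borrowed. The function $\ell$ is a frustration index, and Lemma~\ref{l:rounding} is a simple case of the rounding used for connection Laplacians \cite{BSS}. Lemma~\ref{l:extension} is a variant of Serre's argument for property (T) of central extensions \cite[\S1.7]{BHV}. The third moment in Proposition~\ref{p:subgroup} comes from the Fourier analysis \cite{BCHKS} of the Blum--Luby--Rubinfeld linearity test.

\subsection{An application.}
Theorem~\ref{t:transfer} places no restriction on $r$. Taking $r=m$ gives the following.

\begin{cor}
Suppose $\bbg^\circ$ is perfect. If the quotients $\pi_m(\rho(\Gamma))$ give expanders as $m$ ranges over all moduli, then so do the quotients $\pi_m(\Gamma)$.
\end{cor}

For example, finitely generated Zariski-dense subgroups of $\SL_a(\bbz)$, $a\ge2$, expand modulo all integers \cite[Theorem 1]{BV}. Hence so do those of $\SL_a(\bbz)\ltimes\bbz^a$. For $a=2$ this was proved by Tang and Zhang \cite{TZ}.

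\section{Preliminary results and notation.}
\subsection{Notation.}
Put $k:=|\Omega|$, $d:=n^2$ and $\Gamma^\circ:=\Gamma\cap\bbg^\circ$. Let $\wh\Gamma$ be the closure of $\Gamma$ in $\prod_{p\nmid q_0}\GL_n(\bbz_p)$. It maps onto every $\pi_m(\Gamma)$. We let it act on $M_n(\bbz/m\bbz)$ by conjugation.

\subsection{Necessity.}
In this subsection we prove the easy direction of Theorem~\ref{t:main}, by comparing growth rates.

\begin{prop}\label{p:necessity}
If $\kappa(\pi_m(\Gamma))\ge\kappa_0>0$ for infinitely many $m$, then $\bbg^\circ$ is perfect.
\end{prop}
\begin{proof}
Let $\Delta:=[\Gamma^\circ,\Gamma^\circ]$ and, for $m$ as in the statement, $Q_m:=\pi_m(\Gamma)/\pi_m(\Delta)$. Then $\kappa(Q_m)\ge\kappa_0$. Applying (\ref{e:Poincare}) to indicator functions shows that the balls of $Q_m$ grow by a factor of at least $1+\kappa_0^2/4$ at each step, until they cover half of $Q_m$. But $Q_m$ is a quotient of the virtually abelian group $\Gamma/\Delta$, whose balls grow polynomially. So $|Q_m|$ is bounded.

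Hence there is $e\ge1$ such that $\pi_m(\gamma^e)\in\pi_m(\Delta)$ for all $\gamma\in\Gamma^\circ$ and infinitely many $m$. An integer polynomial vanishing on $\Delta$ then vanishes at $\gamma^e$ modulo infinitely many $m$, and so vanishes at $\gamma^e$. Thus $\gamma^e\in[\bbg^\circ,\bbg^\circ]$. By Zariski density, the connected group $\bbg^\circ/[\bbg^\circ,\bbg^\circ]$ has finite exponent, so it is trivial.
\end{proof}

\subsection{Structure of the adelic closure.}
Here we extract from strong approximation the one fact about $\wh\Gamma$ that we need. Call $g\in\wh\Gamma$ {\em $p$-special} if
\begin{itemize}
\item its components at all primes other than $p$ are trivial,
\item its component $g_p$ lies in a pro-$p$ subgroup of $\GL_n(\bbz_p)$, and
\item $g_p\equiv1\pmod{p^{d+1}}$ in case $p\le d+1$.
\end{itemize}
Powers of a $p$-special element are $p$-special.

\begin{lem}\label{l:structure}
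Suppose $\bbg^\circ$ is perfect. Then $\wh\Gamma$ has a closed subgroup $K$ such that
\begin{enumerate}
\item $K$ is topologically generated by $p$-special elements, for various $p$;
\item the index $e_0:=[\wh\Gamma:\ol{[K,K]}]$ is finite.
\end{enumerate}
\end{lem}

For the proof, let $\bbh=\bbl\ltimes\bbu\subseteq\GL_{n'}$ be a perfect $\bbq$-group, with $\bbl$ connected, semisimple and simply connected, and $\bbu$ unipotent. We use two standard facts.
\begin{enumerate}
\item[(F1)] (Strong approximation \cite[Theorem 5.4]{Nor}.) If $\Lambda\subseteq\bbh(\bbq)\cap\GL_{n'}(\bbz[1/q_0])$ is finitely generated and Zariski dense in $\bbh$, then its closure $\wh\Lambda$ is open in $\prod_{p\nmid q_0}\bbh(\bbz_p)$.
\item[(F2)] For almost all $p$, the group $\bbh$ is smooth over $\bbz_p$, and $\bbh(\bbf_p)$ is perfect and generated by elements of order $p$ (see the beginning of \cite[\S3]{SGV}).
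\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{l:structure}]
The radical of $\bbg^\circ$ is unipotent. Replacing a Levi subgroup by its simply connected cover gives a central $\bbq$-isogeny $\iota:\bbh\to\bbg^\circ$ with $\bbh$ as above. The group $\bbg^\circ(\bbq)/\iota(\bbh(\bbq))$ embeds in $H^1(\bbq,\ker\iota)$, which is abelian of finite exponent. As $\Gamma^\circ$ is finitely generated, $\Gamma\cap\iota(\bbh(\bbq))$ has finite index in $\Gamma$. Its preimage in $\bbh(\bbq)$ is finitely generated, Zariski dense, and bounded at every $p\nmid q_0$. So this preimage has a subgroup $\Lambda$ of finite index to which (F1) applies, and $\iota(\wh\Lambda)$ has finite index in $\wh\Gamma$.

We claim that, for almost all $p$, the group $\bbh(\bbz_p)$ is generated by its pro-$p$ subgroups and is topologically perfect. The first assertion follows from (F2), since $\bbh(\bbz_p)\to\bbh(\bbf_p)$ is onto with pro-$p$ kernel. For the second, note that the Lie algebra $\hfr$ of $\bbh$ is perfect. By Zariski density,
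\begin{equation}\label{e:coinvariants}
\hfr=\textstyle\sum_\lambda(\Ad\lambda-1)\hfr,
\end{equation}
where $\lambda$ runs over a finite generating set of $\Lambda$. This remains true modulo almost every $p$. Let $\theta:\bbh(\bbz_p)\to\bbc^\times$ be a non-trivial continuous homomorphism. By (F2) it does not factor through $\bbh(\bbf_p)$. So for some $i\ge1$ it is trivial on the congruence subgroup of level $p^{i+1}$, but not on that of level $p^i$. The quotient of these two subgroups is $\hfr(\bbf_p)$ with the adjoint action. Thus $\hfr(\bbf_p)$ has a non-trivial invariant character, contradicting (\ref{e:coinvariants}) modulo $p$. The claim follows.

By (F1), $\wh\Lambda$ contains an open subgroup $\prod_pH_p$ with $H_p=\bbh(\bbz_p)$ for almost all $p$. Consider the finitely many $p$ for which $H_p\ne\bbh(\bbz_p)$, or the claim fails, or $p\le d+1$. For these, shrink the open subgroup $H_p$ until $\iota(H_p)\equiv1\pmod{p^{d+1}}$. Since $\hfr$ is perfect, $\ol{[H_p,H_p]}$ is open in $H_p$. Now $K:=\iota(\prod_pH_p)$ has both properties.
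\end{proof}

\section{Super-approximation and abelian extensions.}
\subsection{Theorem~\ref{t:transfer} implies Theorem~\ref{t:main}.}
By Proposition~\ref{p:necessity}, only sufficiency remains, so let $\bbg^\circ$ be perfect. The Zariski closure of $\rho(\Gamma)$ is $\rho(\bbg)$. Its unipotent radical fixes a non-zero $\Gamma$-invariant rational subspace in each irreducible block, and so is trivial. Therefore its identity component $\rho(\bbg^\circ)$ is reductive and perfect, that is, semisimple. Thus Theorem~\ref{t:input} applies to $\rho(\Gamma)$.

If $m$ is a prime power, use Theorem~\ref{t:transfer} with $r=m$ and $M=1$, together with Theorem~\ref{t:input}(b). If all exponents in $m$ are at most $M_0$, use it with $r=\prod_{p\mid m}p$ and $M=M_0$, together with Theorem~\ref{t:input}(a). \qed

\subsection{Reduction to a single abelian extension.}
We now deduce Theorem~\ref{t:transfer} from the following statement.

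\begin{thm}[Abelian extensions]\label{t:abelian}
Suppose $\bbg^\circ$ is perfect. There is $c=c(\Omega)\in(0,1]$ with the following property. Let $G$ be a quotient of some $\pi_m(\Gamma)$. Let $N$ be an abelian normal subgroup of $G$ which is isomorphic, as a $\Gamma$-module, to a subquotient of $M_n(\bbz/m\bbz)$. Then
\[
\kappa(G)\ge c\,\kappa(G/N)^2.
\]
\end{thm}

\begin{proof}[Theorem~\ref{t:abelian} implies Theorem~\ref{t:transfer}]
Let $R\subseteq M_n(\bbz/m\bbz)$ be the ring of block upper triangular matrices, and consider its ideal $J:=rR+\ker\rho$. Since $r^MR=0$ and $(\ker\rho)^n=0$, we have $J^{n+M}=0$. Choose $j$ with $n+M\le2^j<2(n+M)$, and let $G_i$ be the image of $\Gamma$ in $(R/J^{2^i})^\times$. Then $G_0\simeq\pi_r(\rho(\Gamma))$ and $G_j=\pi_m(\Gamma)$.

The map $x\mapsto x-1$ embeds the kernel of $G_{i+1}\to G_i$ in the additive group $J^{2^i}/J^{2^{i+1}}$, and it commutes with conjugation by $\Gamma$. So Theorem~\ref{t:abelian} gives $c\kappa(G_{i+1})\ge(c\kappa(G_i))^2$. Hence $\kappa(G_j)\ge(c\kappa(G_0))^{2^j}\ge(c\kappa(G_0))^{2(n+M)}$.
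\end{proof}

\noindent{\bf The idea of the proof of Theorem~\ref{t:abelian}.}
An almost invariant function on $G$ may be assumed to transform under a character $\chi$ of $N$. Since $G/N$ expands, its absolute value is nearly constant, so we may take it to have absolute value one. Such functions can be multiplied and translated on the right. Therefore every bounded sum of conjugates of $\chi$ also carries an almost invariant function. If $\chi$ is non-trivial, these sums contain a non-zero $G$-invariant group of characters. The functions attached to that group produce a subgroup of $G$ which contains the image of $\Omega$ but not $N$, and this is absurd.

\section{Almost invariant functions on an abelian extension.}\label{s:phases}
In this section $G$ is any finite quotient of $\Gamma$, $N$ is any abelian normal subgroup of $G$, and $\kappa:=\kappa(G/N)$. Let $A$ be the character group of $N$, written additively, with the action $(g\chi)(u):=\chi(g^{-1}ug)$ of $G$.

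\subsection{The frustration of a character.}
For $\chi\in A$ let
\[
L_\chi:=\{f:G\to\bbc\mid f(xu)=\chi(u)f(x)\text{ for all }x\in G,\ u\in N\}.
\]
The decomposition $L^2(G)=\bigoplus_\chi L_\chi$ is orthogonal and invariant under left translation, and $L_0=L^2(G/N)$. A {\em phase} is a function of absolute value one everywhere. Every $L_\chi$ contains phases, and we put
\[
\ell(\chi):=\min\{D(f)\mid f\in L_\chi\text{ is a phase}\}.
\]
For phases $f,f'$, the triangle inequality gives $D(ff')\le D(f)+D(f')$. Complex conjugation preserves $D$. So does the right translation $R_gf(x):=f(xg)$, which maps $L_\chi$ to $L_{g\chi}$. Hence
\begin{equation}\label{e:length}
\ell(\chi\pm\psi)\le\ell(\chi)+\ell(\psi),\qquad\ell(g\chi)=\ell(\chi).
\end{equation}
Also, (\ref{e:Poincare}) for $G/N$ shows that
\begin{equation}\label{e:mean}
|\bbe f|^2=1-\|f-\bbe f\|^2\ge1-D(f)^2/\kappa^2\qquad\text{for every phase }f\in L_0.
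\end{equation}

\begin{lem}\label{l:rounding}
Every $\varphi\in L_\chi$ satisfies $D(\varphi)\ge\frac14\kappa\,\ell(\chi)\|\varphi\|$.
\end{lem}
\begin{proof}
Assume $\|\varphi\|=1$, and write $\varphi=|\varphi|f$ with a phase $f\in L_\chi$. Let $b:=\bbe|\varphi|\in[0,1]$. Since $|\varphi|\in L_0$ and $D(|\varphi|)\le D(\varphi)$, we have
\[
\|\varphi-f\|^2=2(1-b)\le2(1-b^2)=2\bigl\||\varphi|-b\bigr\|^2\le2D(\varphi)^2/\kappa^2.
\]
So $\ell(\chi)\le D(f)\le D(\varphi)+2\|\varphi-f\|\le4D(\varphi)/\kappa$.
\end{proof}

\begin{lem}\label{l:extension}
If $\ell(\chi)\le\kappa/3$, then $\chi$ extends to a homomorphism $H\to\bbc^\times$, where $H$ is the stabilizer of $\chi$ in $G$.
\end{lem}
\begin{proof}
The group $H$ acts unitarily on $L_\chi$ by right translation, and $N\subseteq H$ acts by the character $\chi$. So it suffices to find a one-dimensional subrepresentation.

Let $f\in L_\chi$ be a phase with $D(f)\le\kappa/3$. For $h\in H$, the phase $(R_hf)\bar f$ lies in $L_0$, so (\ref{e:mean}) gives $|\langle R_hf,f\rangle|^2\ge5/9$. Decompose $L_\chi$ orthogonally into irreducible representations $V_i$, and write $f=\sum f_i$ accordingly. By the triangle inequality and Schur's orthogonality relations,
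\[
\sqrt{5/9}\le\bigl(\bbe_{h\in H}|\langle R_hf,f\rangle|^2\bigr)^{1/2}\le\sum_i\frac{\|f_i\|^2}{\sqrt{\dim V_i}}.
\]
As $\sum\|f_i\|^2=1$ and $5/9>1/2$, some $V_i$ has dimension one.
\end{proof}

\subsection{Invariant groups of characters.}
The next proposition is the heart of the argument. It does not matter whether the extension splits.

\begin{prop}\label{p:subgroup}
If $V$ is a non-zero $G$-invariant subgroup of $A$, then
\[
\vare:=\max_{\chi\in V}\ell(\chi)\ge\frac{\kappa}{18+k}.
\]
\end{prop}
\begin{proof}
{\bf Step 1: a length function on $G$.} For each $\chi\in V$ choose a phase $f_\chi\in L_\chi$ with $D(f_\chi)\le\vare$, taking $f_0=1$. Let $F:=R_hf_\chi$, where $(\chi,h)$ is uniformly random in $V\times G$. Then $D(F)\le\vare$, the law of $F$ is invariant under right translation, and the character $h\chi$ of $F$ is uniform in $V$. Put
\[
w(g):=\bbe\,F(g)\ol{F(1)},\qquad\delta(g):=\bigl(\bbe|F(g)-F(1)|^2\bigr)^{1/2}=\bigl(2-2\re w(g)\bigr)^{1/2}.
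\]
By right invariance, $\bbe\,F(x)\ol{F(y)}=w(xy^{-1})$ and $\bbe|F(x)-F(y)|^2=\delta(xy^{-1})^2$. It follows that
\[
\delta(g^{-1})=\delta(g),\qquad\delta(gg')\le\delta(g)+\delta(g'),\qquad\bbe_{s\in\Omega}\,\delta(s)^2=\bbe\,D(F)^2\le\vare^2.
\]
In particular $\delta(s)\le\sqrt k\,\vare$ for $s\in\Omega$. Let $N_0\subsetneq N$ be the common kernel of the characters in $V$. For $u\in N$ we have $w(u)=\bbe_{\chi\in V}\chi(u)$, so
\begin{equation}\label{e:dichotomy}
\delta=0\ \text{ on }N_0,\qquad\delta=\sqrt2\ \text{ on }N\setminus N_0.
\end{equation}

{\bf Step 2: every coset of $N$ contains a short element.} Let $\bar\delta(g):=\min_{u\in N}\delta(gu)$. We show that
\begin{equation}\label{e:short}
\bar\delta(g)\le\eta:=9\vare/\kappa\qquad\text{for all }g\in G.
\end{equation}
Fix $x,y\in G$. Let $a_\chi=a_\chi(x,y)$ be the expectation of $F(x)\ol{F(y)}$, conditioned on $F\in L_\chi$. Then $|a_\chi|\le1$ and $a_0=1$. For $u\in N$,
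\[
W(u):=w(xuy^{-1})=\bbe_{\chi\in V}\,a_\chi\,\chi(u).
\]
Since $V$ is the dual group of $N/N_0$, summing over $u\in N/N_0$ gives
\[
\sum_uW(u)=1,\qquad\sum_u|W(u)|^2=\bbe_\chi|a_\chi|^2\le1,\qquad\sum_u|W(u)|^2W(u)=\bbe_{\chi,\psi}\,a_\chi a_\psi\ol{a_{\chi+\psi}}.
\]
The first identity shows that $\max_u\re W(u)>0$. The other two then give
\begin{equation}\label{e:third}
\re\,\bbe_{\chi,\psi}\,a_\chi a_\psi\ol{a_{\chi+\psi}}\le\max_u\re W(u)=1-\tfrac12\bar\delta(xy^{-1})^2.
\end{equation}

Now average over $x$ and $y$. Given $\chi$ and $\psi$, let $F_1,F_2,F_3$ be independent copies of $F$, conditioned to lie in $L_\chi,L_\psi,L_{\chi+\psi}$ respectively. Then $\Phi:=F_1F_2\ol{F_3}$ is a phase in $L_0$ with $D(\Phi)\le3\vare$. By (\ref{e:mean}),
\[
\bbe_{x,y}\,a_\chi a_\psi\ol{a_{\chi+\psi}}=\bbe_{F_1,F_2,F_3}\bigl|\bbe_x\Phi(x)\bigr|^2\ge1-9\vare^2/\kappa^2.
\]
Together with (\ref{e:third}), this yields $\bbe_g\,\bar\delta(g)^2\le18\vare^2/\kappa^2$. Finally, $N$ is normal, so $\bar\delta(g)\le\bar\delta(gh)+\bar\delta(h)$ for all $g,h$. Averaging over $h$ gives $\bar\delta(g)\le2\sqrt{18}\,\vare/\kappa$, which proves (\ref{e:short}).

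{\bf Step 3: the short elements fill $G$.} Suppose $\vare<\kappa/(18+k)$. Then $2\eta+\sqrt k\,\vare<\sqrt2$. Let $Y:=\{g\in G\mid\delta(g)\le\eta\}$, and take $g\in Y$ and $s\in\Omega$. By (\ref{e:short}) we can write $sg=g'u$ with $g'\in Y$ and $u\in N$. Then
\[
\delta(u)\le\delta(g')+\delta(s)+\delta(g)<\sqrt2,
\]
so $\delta(u)=0$ by (\ref{e:dichotomy}). Hence $\delta(sg)\le\delta(g')\le\eta$. Thus $\Omega Y\subseteq Y$. As $1\in Y$ and $\Omega$ generates $G$, we get $Y=G$. This contradicts (\ref{e:dichotomy}), because $\eta<\sqrt2$ and $N_0\ne N$.
\end{proof}

\section{Super-approximation: the abelian step.}
In this section we prove Theorem~\ref{t:abelian}. Let $G$ and $N$ be as in its statement, and keep the notation of Section~\ref{s:phases}. The trace form identifies $M_n(\bbz/m\bbz)$ equivariantly with its dual. So the $\wh\Gamma$-module $A$ is also a subquotient of $M_n(\bbz/m\bbz)$. In particular, every subgroup of $A$ is generated by $d$ elements.

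\subsection{Getting a cyclic group from a bounded number of conjugates.}

\begin{lem}\label{l:cyclic}
Let $\chi\in A$, and let $g\in\wh\Gamma$ be a $p$-special element with $g\chi\ne\chi$. Then $A$ has a non-zero cyclic subgroup on which $\ell\le2^d\ell(\chi)$.
\end{lem}
\begin{proof}
The image of $g$ in $G$ has $p$-power order. Replacing $g$ by a power, we may assume $g\chi\ne\chi=g^p\chi$. Let $T:=g-1$, acting on $A$. We first show that $T^{d+1}\chi=0$.

Since $g$ acts trivially on the prime-to-$p$ part of $A$, the element $T\chi$ lies in the $p$-part, which is a subquotient of $M_n(\bbz_p)$. It is killed by $1+g+\dots+g^{p-1}$. So $\bbz_p[g]\,T\chi$ is a module over the discrete valuation ring $\bbz_p[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity and acts as $g$. Normalize the valuation $v$ by $v(\zeta-1)=1$, so that $v(p)=p-1$.

By Cayley--Hamilton, this module is killed by $P(\zeta-1)$, where $P$ is the characteristic polynomial of $\Ad(g_p)-1$ on $M_n(\bbz_p)$. As $g_p$ is unipotent modulo $p$, we have $P(X)\equiv X^d\pmod p$. If $p\le d+1$, this congruence holds modulo $p^{d+1}$. In both cases the coefficients of $P(X)-X^d$ have valuation greater than $d$. So $P(\zeta-1)$ is a unit times $(\zeta-1)^d$, and $T^{d+1}\chi=0$.

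Let $j$ be the largest integer with $T^j\chi\ne0$, so that $1\le j\le d$. Put $\xi:=T^{j-1}\chi$. By (\ref{e:length}), $\ell(\xi)\le2^{j-1}\ell(\chi)$. Since $T^2\xi=0$, we have $t\,T^j\chi=g^t\xi-\xi$ for every positive integer $t$. Using (\ref{e:length}) once more, $\ell(t\,T^j\chi)\le2\ell(\xi)\le2^d\ell(\chi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:abelian}.}
Let $K$ and $e_0$ be as in Lemma~\ref{l:structure}, and put $C:=\max\{2^d,e_0\}$. We claim that
\begin{equation}\label{e:final}
\ell(\chi)\ge\frac{\kappa}{dC(18+k)}\qquad\text{for every non-zero }\chi\in A.
\end{equation}
We may assume $\ell(\chi)\le\kappa/3$. We first find a non-zero cyclic subgroup of $A$ on which $\ell\le C\ell(\chi)$.

{\bf Case 1.} {\em $K$ does not fix $\chi$.} Then some $p$-special element moves $\chi$, and Lemma~\ref{l:cyclic} provides the subgroup.

{\bf Case 2.} {\em $K$ fixes $\chi$.} By Lemma~\ref{l:extension}, $\chi$ extends to a homomorphism $\theta:H\to\bbc^\times$, where $H$ contains the image of $K$. The kernel of $\theta$ contains the image of $\ol{[K,K]}$, so it has index at most $e_0$ in $H$. Hence $\chi$ has order at most $e_0$. By (\ref{e:length}), $\ell\le e_0\ell(\chi)$ on $\langle\chi\rangle$.

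In either case, choose a subgroup of prime order in this cyclic group, and let $V$ be the sum of its $G$-translates. Then $V$ is a vector space of dimension at most $d$ over a prime field, so it is the sum of at most $d$ of these translates. By (\ref{e:length}), $\ell\le dC\ell(\chi)$ on $V$. Now Proposition~\ref{p:subgroup} gives (\ref{e:final}).

Let $c:=1/(4dC(18+k))$, which depends only on $\Omega$. By (\ref{e:final}) and Lemma~\ref{l:rounding}, we have $D(\varphi)\ge c\kappa^2\|\varphi\|$ for $\varphi\in L_\chi$ with $\chi\ne0$. The same holds for $\varphi\in L_0$ of mean zero, by the definition of $\kappa$. Both $D^2$ and $\|\cdot\|^2$ are additive over the decomposition $L^2(G)=\bigoplus_\chi L_\chi$. Hence $\kappa(G)\ge c\kappa^2$. This proves Theorem~\ref{t:abelian}, and with it Theorems~\ref{t:transfer} and~\ref{t:main}. \qed

\end{document}
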